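\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pent}{\mathrm{pen}}
\newcommand{\arr}{\mathrm{arr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\adj}{adj}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{conv}[Theorem]{Convention}
\numberwithin{equation}{section}

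\title[Monotone tori that surgeries do not connect]
{Monotone Lagrangian tori that surgeries do not connect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two monotone Lagrangian tori in a smooth Fano fourfold of Picard rank one that are not homotopic to each other. Both come from toric degenerations. They are told apart by a Brauer class, and we prove that this obstruction survives Lagrangian mutations and Bohr--Sommerfeld profile surgeries, the latter under a parity condition on the profile. So the monotone tori of a Fano manifold need not be generated by a single one. In every complex dimension $n\geq4$ we obtain a Fano manifold with at least $\lfloor n/4\rfloor+1$ surgery classes of monotone tori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setlength{\parskip}{0.5em}

\section{Introduction}

Exotic monotone Lagrangian tori are usually found by modifying a torus that is already at hand. Lagrangian disk surgery \cite{Yau} turns the Clifford torus in $\bC P^2$ into Vianna's infinite family \cite{Via}. The higher mutations of Pascaleff--Tonkonog \cite{PT} play the same role in higher dimensions. Chanda's Bohr--Sommerfeld profile (BSP) surgery \cite{Cha} is a further generalization, which produces new tori in $\bC P^n$. Each of these operations changes the disk potential by a mutation of Laurent polynomials.

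The basic question about such recipes is whether they are complete: in a given Fano manifold, can every monotone torus be reached from every other? The evidence so far has been positive. All Lagrangian tori in $\bC P^2$, and all those in the monotone $S^2\times S^2$, are Lagrangian isotopic \cite{DGI}. Adaloglou and Hauber \cite{AH} have announced that every monotone torus in $\bC P^2$ is one of Vianna's. Mirror symmetry points the same way, since a Fano manifold with a toric degeneration is conjectured to correspond to a single mutation class of Laurent polynomials \cite{ACC,CKPT}; see also \cite{Cor}.

We show that the answer is no. The example is the Fano fourfold $X$ of Ottem and Rennemo \cite{OR}, a double cover of a symmetric determinantal quintic in $\bP^5$. Call two Lagrangians \emph{surgery equivalent} if they are joined by a finite sequence of symplectomorphisms, homotopies and BSP surgeries. Homotopies include Lagrangian isotopies and the mutations of \cite{Yau,PT}. The BSP surgeries are subject to the mild conditions of Definition \ref{def:equiv}.

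\begin{mdframed}
\begin{mainthm}[Theorem \ref{main}]
The Ottem--Rennemo fourfold $X$ contains monotone Lagrangian tori $L_\pent$ and $L_\arr$, each coming from a degeneration of $X$ to a normal toric Fano variety, such that the restriction map
$$H^2(X;\bZ/2)\longrightarrow H^2(L;\bZ/2)$$
is zero for $L=L_\pent$ and non-zero for $L=L_\arr$. The two tori are not surgery equivalent. Moreover, no monotone torus surgery equivalent to $L_\arr$ has the same disk potential as $L_\pent$.
\end{mainthm}
\end{mdframed}

\begin{remark}[Scope]
The theorem is about mutations that are carried out on Lagrangians. We do not prove that the two potentials are inequivalent under purely formal mutations of Laurent polynomials. Our obstruction vanishes for tori in $\bC P^n$, so it says nothing about that case.
\end{remark}

\subsection{Applications}
We list three consequences, which are proved in \S\ref{sec:app}.

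\subsubsection{Many surgery classes}
For every $n\geq 4$ there is a smooth Fano $n$-fold whose monotone tori fall into at least $\lfloor n/4\rfloor+1$ surgery classes. So no fixed number of starting tori is enough for all Fano manifolds.

\subsubsection{An essential monotone torus}
A Fano manifold is simply connected. Nevertheless $L_\arr$ is not null-homotopic in $X$, so it cannot be moved into a Darboux ball. The analogue of the isotopy theorem of \cite{DGI} therefore fails in $X$, even among monotone tori.

\subsubsection{Two mirror charts}
If disks are recorded by their full relative homology classes, the potential of $L$ becomes a function on $\Hom(H_2(X,L),\bC^*)$. This variety has two components for $L_\pent$ and one for $L_\arr$. No birational wall-crossing formula identifies the two.

\subsection{Where the two tori come from}
The fourfold $X$ is defined by a general symmetric $5\times5$ matrix of linear forms in $y_0,\dots,y_5$. We specialize it to the \emph{pentagon} matrix and to the \emph{arrowhead} matrix,
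\begin{equation}\label{eq:matrices}
S_\pent=\begin{pmatrix}
0&y_0&y_1&y_2&y_0\\
y_0&0&y_0&y_3&y_4\\
y_1&y_0&0&y_0&y_5\\
y_2&y_3&y_0&0&y_0\\
y_0&y_4&y_5&y_0&0
\end{pmatrix},\qquad
S_\arr=\begin{pmatrix}
y_1&0&0&0&y_0\\
0&y_2&0&0&y_0\\
0&0&y_3&0&y_0\\
0&0&0&y_4&y_0\\
y_0&y_0&y_0&y_0&y_5
\end{pmatrix}.
\end{equation}
In both cases the coordinate ring becomes a ring of Laurent polynomials, and passing to leading terms gives a toric degeneration. The Brauer class of $X$ is the Hasse--Witt invariant of the matrix. On the first torus the matrix splits off a constant hyperbolic plane, and the class dies. On the second it is close to a diagonal form whose entries wind independently, and the class survives.

The fourfold and its Brauer class are due to \cite{OR}. Hosono and Takagi \cite{HT} found several large complex structure limits in the closely related mirror family of Reye congruences. Degenerating by leading terms is the method of \cite{And}, and transporting a torus out of a toric degeneration goes back to \cite{NNU,HK,GM}. Our pentagon degeneration uses the cluster monomials of type $A_2$ \cite{FZ} and is a relative of Manon's degenerations of character varieties \cite{Man}. What we add is the pair of degenerations with different Brauer invariants, and the invariance under surgery.

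\section{Construction of two special fourfolds}

\subsection{Preliminaries}\label{sub:prelim}
Let $V$ be a complex $4\times5$ matrix with columns $v_1,\dots,v_5$, and let $R=\bC[V]^{SO_4}$. By the first fundamental theorem \cite{Weyl}, $R$ is generated by the entries of the Gram matrix $S=V^TV$ and of the vector $c=(c_1,\dots,c_5)^T$ of signed maximal minors. We give these degrees $1$ and $2$ respectively. They satisfy
\begin{equation}\label{eq:rel}
\det S=0,\qquad Sc=0,\qquad \adj S=cc^T .
\end{equation}
The ring $R$ has dimension $14$ and is Cohen--Macaulay \cite{HR}.

Now let $S=S(y)$ be a symmetric matrix that depends linearly and injectively on $y=(y_0,\dots,y_5)$, with $\det S(y)\not\equiv0$. Let $R_S$ be the quotient of $R$ by the nine linear forms vanishing on the image of $S$, and put $X_S=\Proj R_S$. By \eqref{eq:rel}, $R_S$ is finite over $\bC[y]/(\det S)$, so it has dimension $5$. Hence the nine forms are a regular sequence. It follows that $R_S$ is Cohen--Macaulay and that its Hilbert function does not depend on $S$.

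We use the following facts from \cite[\S\S2--3]{OR}. Write $H$ for the hyperplane class and $G=\bC^*\cdot SO_4\subset GL_4$.

\begin{Theorem}[Ottem--Rennemo]\label{thm:OR}
For general $S$, the variety $X_S$ is a smooth fourfold with $-K=H$, $H^2(X_S;\bZ)=\bZ$ and $H^3(X_S;\bZ)=\bZ/2$. It is a double cover of the quintic $\{\det S=0\}\subset\bP^5$, \'etale outside codimension two. The matrix $S$ has rank at least $3$ at each point, and the matrices $V$ lying over $X_S$ form a principal $G$-bundle.
\end{Theorem}

Since $H^4=10$, the class $H$ generates $H^2(X_S;\bZ)$.

\begin{defn}
Compose $G\to PSO_4=SO_3\times SO_3$ with the first projection. We write $\alpha\in H^2(X_S;\bZ/2)$ for the second Stiefel--Whitney class of the associated $SO_3$-bundle.
\end{defn}

\begin{conv}\label{conv}
The general $S$ form a connected family, and $\alpha$ is defined on its total space. By Moser's theorem, all the general $X_S$ with K\"ahler forms in the class $H$ are symplectomorphic by maps preserving $\alpha$. We call this symplectic manifold $X$.
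\end{conv}

Let $\Delta_k$ be the Gram determinant of the first $k$ of the vectors $v_1+v_2,\ v_2,\ v_3$. Thus $\Delta_1=S_{11}+2S_{12}+S_{22}$, while $\Delta_2$ and $\Delta_3$ are leading principal minors of $S$. The next lemma is the topological form of the classical formula for the Hasse--Witt invariant.

\begin{lemma}\label{lem:hasse}
Let $L\subset X_S$ be a submanifold on which $y_0,\Delta_1,\Delta_2,\Delta_3$ have no zeros. Let $d_k\in H^1(L;\bZ/2)$ be the winding class of $\Delta_k/y_0^k:L\to\bC^*$, reduced mod $2$. Then
$$\alpha|_L=d_2\cup(d_1+d_3).$$
\end{lemma}

\begin{proof}
Setting $y_0=1$ reduces the $G$-bundle over $L$ to $SO_4(\bC)$. The associated quadratic vector bundle $E$ has sections $v_i$. The Gram--Schmidt process gives orthogonal sections whose squares are $\Delta_1$, $\Delta_2/\Delta_1$ and $\Delta_3/\Delta_2$. Dividing them by local square roots of these functions, we get real line bundles $\ell_1,\ell_2,\ell_3$ with first Stiefel--Whitney classes
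$$a_1=d_1,\qquad a_2=d_1+d_2,\qquad a_3=d_2+d_3.$$
So $E$ is the complexification of an oriented bundle $E_\bR=\ell_1\oplus\dots\oplus\ell_4$, where $w_1(\ell_4)=a_1+a_2+a_3$. All these classes have integral lifts, so their squares vanish. Therefore
$$\alpha|_L=w_2(\Lambda^2_+E_\bR)=w_2(E_\bR)=a_1a_2+a_1a_3+a_2a_3=d_2(d_1+d_3).\qedhere$$
\end{proof}

\subsection{Laurent models}
Let $\sM$ be a lattice of rank four with dual $\sN$, and let $w_*\in\sN_\bR$ be injective on $\sM$. The \emph{leading exponent} $\nu(f)$ of a non-zero $f\in\bC[\sM]$ is the exponent of $f$ on which $w_*$ is smallest. Clearly $\nu(fg)=\nu(f)+\nu(g)$, and the dimension of a finite-dimensional space of Laurent polynomials is the number of its leading exponents.

\begin{defn}\label{def:model}
A \emph{Laurent model} for $S$ is an injective graded homomorphism $R_S\to\bC[\sM][y_0]$ fixing $y_0$, together with a choice of $w_*$, such that the leading exponents in each degree $n$ are exactly
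$$\{m\in\sM\mid\delta(m)\leq n\}.$$
Here $\delta:\sM_\bR\to\bR$ is required to be linear on the cones of a complete rational fan, positive away from $0$, and integer-valued on $\sM$.
\end{defn}

Multiplying elements shows that $\delta$ is subadditive, hence convex. So $Q=\{\delta\leq1\}$ is a rational polytope with $0$ in its interior. On the cone over a facet of $Q$, the function $\delta$ agrees with an element $u\in\sN$. We call these elements the \emph{slopes} of $\delta$.

\subsection{The pentagon}
At $y_0=0$ we have $\det S_\pent=2y_1\cdots y_5$, so \S\ref{sub:prelim} applies.

\begin{prop}\label{prop:pent}
The matrix $S_\pent$ has a Laurent model with $\sM=\bZ^4$ whose slopes span $\sN/2\sN$.
\end{prop}

\begin{proof}
Identify $\bC^4$ with $\bC^2\otimes\bC^2$ and $SO_4$ with $(SL_2\times SL_2)/\pm1$. The equation $S_{ii}=0$ says that $v_i=a_i\otimes b_i$, and the functions on this cone are the polynomials of equal degree in $a_i$ and $b_i$. Let $P$ be the Pl\"ucker ring, generated by the $p_{ij}=\det(a_i,a_j)$ for $i<j$ and graded by $\deg p_{ij}=\epsilon_i+\epsilon_j\in\bZ^5$. Taking invariants is exact, so
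$$R/(S_{11},\dots,S_{55})=\bigoplus_{\mathbf d\in\bZ^5}P_{\mathbf d}\otimes P_{\mathbf d},\qquad S_{ij}=p_{ij}\otimes p_{ij}.$$
View $p_{ij}$ as a side or a diagonal of a pentagon. To obtain $R_{S_\pent}$, we set $p\otimes p=y_0$ for each of the five sides $p$.

The ring $P$ is spanned by the monomials with no two crossing chords \cite{KR}. Let $\mu,\mu'$ be non-crossing monomials in the diagonals alone. The degrees $\epsilon_i+\epsilon_{i+1}$ of the sides are a basis of the lattice of vectors in $\bZ^5$ with even sum. So there are unique integers $n_i$ with
$$\deg\mu'-\deg\mu=\sum_i n_i(\epsilon_i+\epsilon_{i+1}).$$
Equivalently, there are unique coprime monomials $\sigma,\sigma'$ in the sides with $\deg\mu\sigma=\deg\mu'\sigma'$. Writing $|\mu|$ for the number of factors of $\mu$, the element $b(\mu,\mu')=\mu\sigma\otimes\mu'\sigma'$ has degree
\begin{equation}\label{eq:deltapent}
\delta=|\mu|+\sum_i\max(n_i,0).
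\end{equation}
A side common to both tensor factors contributes a factor $y_0$. Hence the elements $y_0^k\,b(\mu,\mu')$ span $R_{S_\pent}$.

Send every side to $1$, and put
$$p_{13}=x_1,\quad p_{14}=x_2,\quad p_{24}=\frac{1+x_2}{x_1},\quad p_{25}=\frac{1+x_1+x_2}{x_1x_2},\quad p_{35}=\frac{1+x_1}{x_2}.$$
These satisfy the five Pl\"ucker relations. Using variables $x_3,x_4$ in the second tensor factor, and recording the degree by a power of $y_0$, we get a homomorphism $R_{S_\pent}\to\bC[\bZ^4][y_0]$.

Take $w_*$ with positive entries. The five diagonals above have leading exponents
$$(1,0),\quad(0,1),\quad(-1,0),\quad(-1,-1),\quad(0,-1).$$
These are the rays of a complete unimodular fan, and two of them are adjacent exactly when the diagonals do not cross. So $(\mu,\mu')\mapsto\nu(b(\mu,\mu'))$ is a bijection onto $\bZ^4$. In each degree our spanning set therefore has distinct leading exponents. This proves that the homomorphism is injective and that it is a Laurent model with $\delta$ given by \eqref{eq:deltapent}.

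It remains to find four slopes. We have
$$\deg(p_{13}p_{45})=\deg(p_{15}p_{34}),\qquad\deg(p_{14}p_{23})=\deg(p_{12}p_{34}).$$
So if $\mu=\mu'p_{13}^ap_{14}^b$ with $a,b\geq0$, then $\sigma=p_{45}^ap_{23}^b$ and $\delta=2|\mu|-|\mu'|$. By rotating the pentagon, the same formula holds for the pair $p_{24},p_{25}$. This gives the slopes $(2,2,-1,-1)$ and $(-2,0,1,0)$. Exchanging the tensor factors gives $(-1,-1,2,2)$ and $(1,0,-2,0)$. These four vectors are independent mod $2$.
\end{proof}

\subsection{The arrowhead}
Let $e_1,\dots,e_4$ be the standard basis of $\bZ^4$, and put $\eta=\frac12(e_1+e_2+e_3+e_4)$.

\begin{prop}\label{prop:arr}
The matrix $S_\arr$ has a Laurent model with $\sM=\bZ^4+\bZ\eta$, in which $y_i=y_0x^{e_i}$ for $1\leq i\leq4$ and $w_*(e_1)>\dots>w_*(e_4)$.
\end{prop}

\begin{proof}
The determinant
$$\det S_\arr=y_1y_2y_3y_4\Big(y_5-y_0^2\sum_{i=1}^4 y_i^{-1}\Big)$$
is linear in $y_5$ with coprime coefficients, so it is irreducible. Hence the subring $R'\subset R_{S_\arr}$ generated by the $y_i$ is the domain $\bC[y]/(\det S_\arr)$. Its fraction field is $\bC(y_0,\dots,y_4)$.

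The ring $R_{S_\arr}$ is Cohen--Macaulay and finite over $R'$, so it is torsion-free over $R'$. Over the fraction field, \eqref{eq:rel} gives $c_i=-y_0c_5/y_i$ for $i\leq4$, and $c_5^2=y_1y_2y_3y_4$, which is not a square. So $R_{S_\arr}$ embeds in the resulting quadratic extension. Explicitly, the following assignment is injective:
$$y_i=y_0x^{e_i},\qquad y_5=y_0\sum_{j=1}^4x^{-e_j},\qquad c_i=-y_0^2x^{\eta-e_i},\qquad c_5=y_0^2x^\eta\qquad(i\leq4).$$

We first compute the leading exponents of $R'$. Define elements $h_j$ of degree $j$ by
$$h_1=y_5,\qquad h_{j+1}=y_jh_j-y_0^2\,y_1\cdots y_{j-1}.$$
By induction $h_j=y_0^j\,x^{e_1+\dots+e_{j-1}}\sum_{i=j}^4x^{-e_i}$. So $h_5=0$, and for $j\leq4$ the leading exponent of $h_j$ is
$$f_j=e_1+\dots+e_{j-1}-e_j.$$
In any monomial, replace $y_jh_j$ by $h_{j+1}+y_0^2y_1\cdots y_{j-1}$. Each resulting term has either a higher power of $y_0$, or the same power and fewer factors, so the process ends. Thus $R'$ is spanned by the monomials $y_0^k\prod_{j=1}^4y_j^{a_j}h_j^{b_j}$ with $a_jb_j=0$ for all $j$.

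Solving from the last coordinate to the first, every $m\in\bR^4$ is uniquely of the form
$$m=\sum_{j=1}^4(a_je_j+b_jf_j),\qquad a_j,b_j\geq0,\quad a_jb_j=0.$$
The coefficients are integers exactly when $m\in\bZ^4$. Put $\delta(m)=\sum_j(a_j+jb_j)$. Then the leading exponents of $R'$ in degree $n$ are the $m\in\bZ^4$ with $\delta(m)\leq n$.

Next, $R_{S_\arr}=R'\oplus R''$, where $R''=\sum R'c_i$ has all its exponents in $\eta+\bZ^4$. If $g\in R''$ has degree $n$, then $g^2\in R'$ has degree $2n$, so $\delta(\nu(g))\leq n$.

Conversely, let $m\in\eta+\bZ^4$. It lies in a cone spanned by a choice of $e_j$ or $f_j$ for each $j$. If some $f_j$ is chosen, let $i$ be the largest such index. The cone then contains
$$\nu(c_i)=\eta-e_i=\tfrac12(f_i+e_{i+1}+\dots+e_4).$$
Otherwise put $i=5$; the cone contains $\nu(c_5)=\eta$. In both cases $\delta(\nu(c_i))=2$, and the coordinates of $\nu(c_i)$ in the cone are the fractional parts of those of $m$. So $m-\nu(c_i)$ is a point of $\bZ^4$ in the same cone. It follows that $\delta(m)$ is an integer, and that $m$ is the leading exponent of an element of $R'c_i$ of degree $\delta(m)$.
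\end{proof}

\section{Surgery classes and disk potential}

\subsection{Background on disk potential}
Let $L$ be a closed connected oriented spin monotone Lagrangian in a closed symplectic manifold $M$. For a class $\beta\in H_2(M,L)$ of Maslov index two, let $n_\beta$ be the degree of the evaluation map on the space of holomorphic disks in the class $\beta$ with one boundary marked point. The disk potential is $W_L=\sum_\beta n_\beta x^{\partial\beta}$. We only need parities, so the spin structure plays no role.

\begin{lemma}\label{lem:sweep}
Suppose that $n_\beta$ is odd, and let $\xi:S^1\to L$ be a generic loop. Then there are a closed $1$-manifold $C$, a map $q:C\to S^1$ of odd degree, and a continuous family $U:C\times\bD\to M$ of disks in the class $\beta$ with $U(z,1)=\xi(q(z))$.
\end{lemma}

\begin{proof}
For a generic almost complex structure, let $C$ be the fiber product of $\xi$ with the evaluation map. The only possible bubbling is a sphere of Chern number one attached to a constant disk. Such spheres meet $L$ in codimension two, so they miss $\xi$, and $C$ is compact. The degree of $q$ is $n_\beta$ mod $2$. The automorphism group of a disk with one boundary point is contractible, so the disks can be parametrized continuously.
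\end{proof}

\begin{lemma}\label{lem:kernel}
Let $L$ be a torus and let $a\in H^2(M;\bZ/2)$. If the coefficient of $x^\gamma$ in $W_L$ is odd, then $\gamma$ lies in the kernel of the alternating form $a|_L$ on $H_1(L;\bZ/2)$.
\end{lemma}

\begin{proof}
Some $\beta$ with $\partial\beta=\gamma$ has odd $n_\beta$. For any $\xi$, the cycle $U|_{C\times\partial\bD}$ of Lemma \ref{lem:sweep} represents $[\xi]\wedge\gamma$ in $H_2(L;\bZ/2)$. It bounds in $M$, so $a$ vanishes on it.
\end{proof}

\subsection{Surgery equivalence}\label{sub:bsp}
We recall the topological part of the construction in \cite[\S2]{Cha}. Let $\pi:Z\to Y$ be a prequantization bundle over a closed simply connected monotone manifold. Let $L_Y\subset Y$ be a closed connected oriented spin monotone Lagrangian of minimal Maslov number two. The \emph{profile} $\Lambda\subset Z$ is a connected horizontal lift of $L_Y$. It is a cyclic cover of some degree $k$, with deck group generated by $\tau=e^{2\pi i/k}$. Its augmentation polynomial $W_\Lambda$ has the same coefficients as $W_{L_Y}$.

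Suppose that $L\subset M$ meets an embedded neck $[s_0,s_1]\times Z$ in a BSP handle. This is a copy of $\Lambda\times[0,1]$ whose projection to $Z$ is homotopic, relative to its ends, to $(p,s)\mapsto e^{i\pi s/k}p$. The surgery replaces it by a second handle with the same boundary, modeled on $(p,s)\mapsto e^{-i\pi s/k}p$.

\begin{defn}\label{def:equiv}
\emph{Surgery equivalence} is the equivalence relation on closed Lagrangians in $M$ generated by the following operations:
\begin{enumerate}[({E}.1)]
\item applying a symplectomorphism of $M$;
\item replacing the embedding by a Lagrangian embedding homotopic to it;
\item BSP surgery, where $\tau:\Lambda\to\Lambda$ is homotopic to the identity, and either $Z$ is a sphere or $W_\Lambda$ has an odd coefficient.
\end{enumerate}
\end{defn}

The condition on $\tau$ is one of the hypotheses of the wall-crossing theorem of \cite{Cha}. The case of a sphere covers the conical surgeries of that paper, and its surgeries with Clifford and lifted Vianna profiles. The intermediate Lagrangians need not be tori or be monotone.

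\subsection{Main theorem}
For a Lagrangian $L\subset M$, let $r(L)$ be the rank of the restriction map $H^2(M;\bZ/2)\to H^2(L;\bZ/2)$.

\begin{Theorem}\label{main}
There are monotone Lagrangian tori $L_\pent,L_\arr\subset X$, each obtained by parallel transport from a degeneration of $X$ to a normal toric Fano variety, with the following properties.
\begin{enumerate}[(1)]
\item $r(L_\pent)=0$ and $r(L_\arr)=1$.
\item The tori $L_\pent$ and $L_\arr$ are not surgery equivalent.
\item The exponents with odd coefficient in $W_{L_\pent}$ span $H_1(L_\pent;\bZ/2)$. For every monotone torus $L$ surgery equivalent to $L_\arr$, those of $W_L$ span a subspace of $H_1(L;\bZ/2)$ of dimension at most two.
\end{enumerate}
\end{Theorem}

\section{Technical results on vanishing tori}\label{sec:tech}

Throughout this section $S$ has a fixed Laurent model, with polytope $Q$. We need to know how functions behave on the transported torus, so we go through the construction in detail.

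\subsection{The toric degeneration}
Choose a general matrix $S'$ and put $S_s=S+sS'$. This is general for all but finitely many $s$. Choose $d\geq3$ so divisible that $\bigoplus_kR_{kd}$ is generated by $R_d$, that $dQ$ is a lattice polytope, and that each lattice point of $kdQ$ is a sum of $k$ lattice points of $dQ$.

Let $m_0=0,m_1,\dots,m_N$ be the lattice points of $dQ$. The closure $X_Q\subset\bP^N$ of the image of $x\mapsto[x^{m_j}]$ is the normal toric variety of $Q$. Its open torus has character lattice $\sM$.

Choose polynomials $F_j(y,c)$ of degree $d$ whose images in the Laurent model have leading terms $x^{m_j}$, with $F_0=y_0^d$. They form a basis of $(R_S)_d$. The Hilbert function is constant, so they also form a basis of $(R_{S_s})_d$ for $s$ near $0$. They embed the $X_{S_s}$ in $\bP^N$ as a flat family.

Finally, choose $w\in\sN$ that orders the finitely many exponents occurring in the $F_j$ in the same way as $w_*$. Let $\rho(t)$ be the diagonal matrix with entries $t^{-\langle w,m_j\rangle}$.

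\begin{lemma}\label{lem:degen}
For every large integer $K$, the smooth fourfolds $\cX_t=\rho(t)X_{S_{t^K}}$ have flat limit $X_Q$ as $t\to0$.
\end{lemma}

\begin{proof}
The variety $\rho(t)X_S$ contains the points $[t^{-\langle w,m_j\rangle}F_j(t^wx)]$, which tend to $[x^{m_j}]$. So its flat limit contains $X_Q$. By Definition \ref{def:model}, both have Hilbert polynomial $\#(kdQ\cap\sM)$, so they are equal.

The Pl\"ucker coordinates of the Hilbert point of $\rho(t)X_{S_s}$ have the form $t^{e_I}p_I(s)$, where the $p_I$ are regular and not all zero at $s=0$. If $K$ exceeds all the differences $e_I-e_J$, then the limit along $s=t^K$ equals the limit along $s=0$.
\end{proof}

We fix such a $K$ that also exceeds every $\langle w,m_i-m_j\rangle$, and write $\cX$ for the resulting family. On the chart $y_0\neq0$, the affine coordinates of $\cX_t\subset\bP^N$ are
$$z_j=t^{-\langle w,m_j\rangle}F_j/F_0.$$

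\subsection{The vanishing torus}
Let $\omega$ be the Fubini--Study form, scaled so that lines in $\bP^N$ have area $1/d$. It restricts to the class $H$ on $\cX_t$. On the affine chart we have $\omega=d\theta$, where $\theta$ is a constant multiple of $d^c\varphi$ and $\varphi=\log\sum_j|z_j|^2$.

Since $0$ is interior to $Q$, the restriction of $\varphi$ to the open torus of $X_Q$ attains its minimum on an orbit $L_0$ of the compact torus. The form $\theta$ vanishes on $L_0$. The family is a submersion near $L_0$, so symplectic parallel transport gives Lagrangian tori $L_t\subset\cX_t$ for small $t>0$. We identify $H^1(L_t;\bZ)$ with $\sM$.

\begin{prop}\label{prop:mono}
The variety $X_Q$ is Fano, the slopes of $\delta$ are primitive, and $L_t$ is monotone for small $t>0$.
\end{prop}

\begin{proof}
For $t\neq0$, pull back to $\cX_t$ the Poincar\'e residue of $dy_1\cdots dy_5/\det S_{t^K}$ in the chart $y_0=1$. By Theorem \ref{thm:OR} this is a rational volume form $\Omega_t$ with divisor $-D_t$, where $D_t=\{y_0=0\}$.

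The central fiber is reduced and irreducible. After multiplying by a power of $t$, we may therefore assume that $\Omega$ has neither a zero nor a pole along it. On the locus where the family is a submersion, the divisor $-d\cdot\operatorname{div}\Omega$ is then cut out by the zeroth coordinate of $\bP^N$.

Consider the toric divisor belonging to a slope $u$, and write $u$ as $\ell$ times a primitive vector. The zeroth coordinate vanishes on this divisor to order $d/\ell$. So $\Omega_0$ has a pole of order $1/\ell$ there, which forces $\ell=1$. Thus $\Omega_0$ has simple poles on the toric boundary and no other zeros or poles. It is a constant multiple of the invariant volume form, and $-dK_{X_Q}$ is a hyperplane section.

The phase of $\Omega_0$ is constant on $L_0$, so the phase of $\Omega_t$ on $L_t$ is null-homotopic. A disk $v$ with boundary on $L_t$ therefore has Maslov index $2\,v\cdot D_t$; see \cite[Lemma 3.1]{Aur}. The form $\omega$ vanishes on the trace of the parallel transport, so the periods of $\theta$ on $L_t$ stay zero. By Stokes' theorem, $v$ has area $v\cdot D_t$.
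\end{proof}

\begin{lemma}\label{lem:wind}
Let $P_s(y)$ be homogeneous of degree $e\leq d$ in $y$ and polynomial in $s$, with $P_0\neq0$ in $R_S$. For small $t>0$, the function $P_{t^K}/y_0^e$ has no zeros on $L_t$, and its winding class is $\nu(P_0)\in\sM$.
\end{lemma}

\begin{proof}
Write $y_0^{d-e}P_s=\sum_j a_j(s)F_j$ in $R_{S_s}$, with the $a_j$ regular at $0$. Let $m_i=\nu(P_0)$. Then $a_i(0)\neq0$, and $a_j(0)=0$ whenever $\langle w,m_j\rangle<\langle w,m_i\rangle$. On $L_t$ we have
$$t^{-\langle w,m_i\rangle}\,\frac{P_{t^K}}{y_0^e}=\sum_ja_j(t^K)\,t^{\langle w,m_j-m_i\rangle}z_j.$$
By the choice of $K$, the right side converges uniformly to $a_i(0)x^{m_i}$ as $t\to0$.
\end{proof}

\subsection{Disks from the slopes}
The following argument is the usual one for toric degenerations; compare \cite{NNU,GM}.

\begin{lemma}\label{lem:vertex}
For each slope $u$ of $\delta$, the coefficient of $x^{-u}$ in $W_{L_t}$ is $\pm1$.
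\end{lemma}

\begin{proof}
For $\gamma\in\sN_\bR$, put $\|\gamma\|=\max_{m\in Q}(-\langle\gamma,m\rangle)$. The vertices of the polytope $\{\|\gamma\|\leq1\}$ are the negatives of the slopes. Let $v$ be a holomorphic disk in $X_Q$ with boundary on $L_0$, boundary class $\gamma$ and area $A$. Each function $x^{m_j}\circ v$ has at most $dA$ poles and has winding number $\langle\gamma,m_j\rangle$. Hence $A\geq\|\gamma\|$.

Take a sequence of holomorphic disks in $\cX_t$ with boundary on $L_t$, with area $1$ and boundary class $-u$, where $t\to0$. The exact isotropic isotopy $L_t$ extends to a Hamiltonian isotopy of $\bP^N$, and $L_0$ lies in a Lagrangian torus orbit of $\bP^N$. So Gromov compactness in $\bP^N$ gives a limiting stable disk in $X_Q$ with boundary on $L_0$.

The boundary classes $\gamma_i$ of its disk components satisfy $\sum\gamma_i=-u$ and $\sum\|\gamma_i\|\leq1$. Since $-u$ is a primitive vertex, the limit has a single non-constant component $v$, which is a disk of area $1$.

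For $m_j$ on the facet of $u$, the function $x^{m_j}\circ v$ has winding number $-d$. So it has no zeros, and has all $d$ of the possible poles. The ratio of two such functions has no zeros or poles, and has constant modulus on the boundary, so it is constant. Thus $v$ lies in the closure of an orbit of the one-parameter subgroup $u$. Having area $1$, it is the standard disk in the toric chart $\bC\times(\bC^*)^3$ of that facet.

The standard disks lie where the family is a submersion. They are regular, and exactly one passes through each point of $L_0$. By the compactness just shown and the implicit function theorem, the same is true in $\cX_t$ for small $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Invariance under surgery}

\begin{prop}\label{prop:inv}
Surgery equivalent Lagrangians have the same rank $r$.
\end{prop}

\begin{proof}
This is clear for (E.1) and (E.2). Let $L'$ be obtained from $L$ by (E.3), and take all coefficients in $\bZ/2$. Let $a\in H^2(M)$ satisfy $a|_L=0$. We show that $a|_{L'}=0$. The argument is symmetric in $L$ and $L'$, so this proves that the two restriction maps have the same kernel.

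Glue the two handles along their common boundary. The result is the mapping torus $T$ of $\tau$. Its map to the neck is homotopic to the inclusion of $Z|_{L_Y}$, with which we identify it. Since $\tau$ is homotopic to the identity, the Wang sequence shows that $H^1(T)\to H^1(\Lambda)$ is onto, and that
\begin{equation}\label{eq:wang}
H_2(\Lambda)\longrightarrow H_2(T)\longrightarrow H_1(\Lambda)\longrightarrow0
\end{equation}
is exact. The second map is intersection with a fiber of the mapping torus.

We claim that $a|_T=0$. If $Z$ is a sphere, this is immediate. Otherwise choose a Maslov two class $\beta$ for $L_Y$ with $n_\beta$ odd. Since $Y$ is simply connected, the Gysin sequence gives $a|_Z=\pi^*b$ for some $b\in H^2(Y)$.

Every loop in $L_Y$ bounds a disk in $Y$, and the area of this disk is an integer multiple of the area of $\beta$. So the holonomy $\tau^m$ along $\partial\beta$ generates the deck group of $\Lambda$. Hence $m$ is prime to $k$, and we may take $m$ odd, adding $k$ to it if necessary.

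Let $\xi$ be a generic loop in $\Lambda$, and apply Lemma \ref{lem:sweep} to $\pi\circ\xi$. For each $z\in C$, lift the boundary of $U(z,\cdot)$ horizontally, starting at $\xi(q(z))$. The lift stays in $\Lambda$ and ends at $\tau^m\xi(q(z))$. Close it up by the fiber arc of angle $-2\pi m/k$. These loops form a $2$-cycle $C\times S^1\to T$.

This cycle meets the fiber $e^{i\pi/k}\Lambda$ in $|m|$ translates of $\xi\circ q$, so it maps to $[\xi]$ in \eqref{eq:wang}. Its projection to $Y$ bounds $U$, so $a$ vanishes on it. Also $a|_\Lambda=0$, because $\Lambda\subset L$. By \eqref{eq:wang}, the claim follows.

Now let $\widehat L$ be the space obtained by attaching the second handle to $L$. It maps to $M$ and contains $L'$. It is the union of $L$ and $T$, which intersect in the first handle. Since $H^1(T)\to H^1(\Lambda)$ is onto, the Mayer--Vietoris sequence shows that $H^2(\widehat L)\to H^2(L)\oplus H^2(T)$ is injective. So $a$ vanishes on $\widehat L$, and hence on $L'$.
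\end{proof}

\subsection{The two tori}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \S\ref{sec:tech} to the Laurent models of Propositions \ref{prop:pent} and \ref{prop:arr}. With Convention \ref{conv}, this gives monotone tori $L_\pent$ and $L_\arr$ in $X$. By Lemmas \ref{lem:hasse} and \ref{lem:wind}, the restriction of $\alpha$ to either torus is
$$\nu(\Delta_2)\wedge\big(\nu(\Delta_1)+\nu(\Delta_3)\big)\ \in\ \textstyle\bigwedge^2(\sM/2\sM),$$
provided that the three $\Delta_k$ are non-zero in the Laurent model.

For the pentagon,
$$\Delta_1=2y_0,\qquad\Delta_2=-y_0^2,\qquad\Delta_3=2y_0^2y_1.$$
So $\nu(\Delta_2)=0$ and $\alpha|_{L_\pent}=0$. For the arrowhead,
$$\Delta_1=y_1+y_2,\qquad\Delta_2=y_1y_2,\qquad\Delta_3=y_1y_2y_3.$$
Their leading exponents are $e_2$, $e_1+e_2$ and $e_1+e_2+e_3$. Therefore
$$\alpha|_{L_\arr}=(e_1+e_2)\wedge(e_1+e_3).$$
This is non-zero, because $e_1,e_2,e_3,\eta$ is a basis of $\sM$.

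The class $H=[\omega]$ restricts to zero integrally on any Lagrangian torus, since a torus has torsion-free cohomology. So $\alpha$ is not a multiple of $H$ mod $2$. By Theorem \ref{thm:OR}, $H^2(X;\bZ/2)$ has dimension two, so $H$ and $\alpha$ are a basis. This proves (1). Part (2) follows from Proposition \ref{prop:inv}.

The first assertion of (3) follows from Proposition \ref{prop:pent} and Lemma \ref{lem:vertex}. If a monotone torus $L$ is surgery equivalent to $L_\arr$, then $r(L)=1$, so $\alpha|_L\neq0$. A non-zero alternating form on a space of dimension four has a kernel of dimension at most two. Lemma \ref{lem:kernel} now gives the second assertion.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Many surgery classes}

\begin{Theorem}
Write $n=4q+j$ with $q\geq1$ and $0\leq j\leq3$. The Fano $n$-fold $X^q\times\bC P^j$ contains $q+1$ monotone Lagrangian tori, no two of which are surgery equivalent.
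\end{Theorem}

\begin{proof}
Give each factor a K\"ahler form in the class $c_1$, and let $T_{\mathrm{Cl}}\subset\bC P^j$ be the Clifford torus. For $0\leq i\leq q$, the torus
$$L_\arr^{\,i}\times L_\pent^{\,q-i}\times T_{\mathrm{Cl}}$$
is monotone. The factors of the ambient manifold are simply connected. So by the K\"unneth formula, the restriction map on $H^2$ is the direct sum of those of the factors. The Clifford torus has $r=0$. Hence the torus above has $r=i$, and Proposition \ref{prop:inv} applies.
\end{proof}

\subsection{Essential tori and mirror charts}
In this subsection homology has integer coefficients. Theorem \ref{thm:OR} gives $H_2(X)\cong\bZ\oplus\bZ/2$.

\begin{prop}
The image of $H_2(L_\arr)\to H_2(X)$ is the torsion subgroup, and that of $H_2(L_\pent)\to H_2(X)$ is zero. In particular $L_\arr$ is not null-homotopic. Moreover,
$$H_2(X,L_\pent)\cong\bZ^5\oplus\bZ/2,\qquad H_2(X,L_\arr)\cong\bZ^5,$$
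so the varieties $\Hom(H_2(X,L),\bC^*)$ of the two tori are not birational.
\end{prop}

\begin{proof}
Classes carried by a Lagrangian torus $L$ have zero area, so they are torsion in $H_2(X)$. The non-zero torsion class is detected by $H^2(X;\bZ/2)$. Hence it lies in the image of $H_2(L)$ exactly when $r(L)=1$. The groups $H_2(X,L)$ are then read off from the exact sequence
$$H_2(L)\to H_2(X)\to H_2(X,L)\to H_1(L)\to0,$$
in which $H_1(L)\cong\bZ^4$ is free. The two varieties have two irreducible components and one respectively.
\end{proof}

\end{document}
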